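\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Dt}{\partial_t}
\newcommand{\Dx}{\partial_x}
\newcommand{\Hi}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\eb}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Quasilinear wave equation]{Global regularity for the quasilinear wave equation with critical fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation of one-dimensional nonlinear elasticity with the damping term $\gamma(-\Dx^2)^{1/2}\Dt y$ is studied. This damping is scaling critical and acts on the velocity only. For hardening stress-strain laws of arbitrary growth and for every $\gamma>0$ below the overdamping threshold, it is proved that smooth solutions with arbitrarily large data never form shocks. Their higher norms are controlled for positive times by the size of the data alone and, in the periodic case, they converge exponentially to an equilibrium. The proof rests on pointwise versions of a hidden Lyapunov functional known for the semilinear equation.
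\end{abstract}

\subjclass[2020]{35L72, 35L65, 35R11, 35B65}
\keywords{quasilinear wave equation, critical fractional damping, shock formation, invariant regions, global regularity}

\maketitle
\tableofcontents

\section{Introduction}

The quasilinear wave equation with fractional damping
\begin{equation}\label{0.eq}
\Dt^2y+\gamma(-\Dx^2)^\theta\Dt y=\Dx\sigma(\Dx y),\qquad \gamma>0,\quad \theta\in[0,1],
\end{equation}
describes longitudinal motions of a lossy elastic bar with displacement $y$ and stress-strain law $\sigma$, where $\sigma'>0$. The exponent $\theta$ reflects a power law $|\omega|^{2\theta}$ for the attenuation of waves of frequency $\omega$, see \cite{CH}. In particular, $\theta=\frac12$ corresponds to attenuation proportional to the frequency, which is a common approximation for rocks and soft tissues.

The basic question about \eqref{0.eq} is whether the damping prevents shocks, and the answer depends on $\theta$. For genuinely nonlinear $\sigma$, smooth solutions break down if there is no damping \cite{Lax}, and this persists for $\theta=0$ and steep data \cite{Sl1}. For $\theta=1$, large solutions stay smooth, see \cite{GMM,And}, and see \cite{KZ} for the multidimensional equation. The scaling
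\begin{equation}\label{0.scale}
y(t,x)\to r^{-1}y(rt,rx)
\end{equation}
keeps the size of the strain and of the velocity, and replaces $\gamma$ by $\gamma r^{1-2\theta}$. Thus $\theta=\frac12$ is the \emph{critical} case: at every scale the damping has the same order as the terms which steepen the wave. The energy is multiplied by $r^{-1}$ under \eqref{0.scale}, so it gives no information as $r\to0$.

For the scalar analogue of \eqref{0.eq}, the fractal Burgers equation, the picture is complete. Solutions are smooth if $\theta>\frac12$ \cite{DGV}, shocks can form if $\theta<\frac12$ \cite{ADV,KNS,DDL}, and the critical case is globally regular \cite{KNS,DDL,CC,Sil,CV}. The critical results grew out of the work \cite{KNV,CaV} on the quasi-geostrophic equation, and they rely on two-sided maximum principles for a scalar unknown. The theory extends to the pressureless Euler alignment system \cite{DKRT,ST}, which has a single characteristic speed and an additional transported quantity.

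Much less is known if there are two families of waves and only one of the two equations is damped. For the alignment system with pressure \cite{CDS} and for a hyperbolic-parabolic chemotaxis system \cite{GB}, the large data regularity results need dissipation of order $2\theta\ge\frac32$. For weaker dissipation, regularity is known near an equilibrium, see e.g.\ \cite{CTT}. As far as we know, it has been open whether critical damping prevents shocks for large data in \eqref{0.eq}, or in any other genuinely coupled hyperbolic system of this type.

In this paper we answer the question for \eqref{0.eq} with $\theta=\frac12$, on the line or on the circle, under the assumptions
\begin{equation}\label{0.ass}
\sigma\in C^\infty(\R),\qquad v\sigma''(v)\ge0\ \ (v\in\R),\qquad 0<\gamma^2<4\sigma'(0).
\end{equation}
The second condition describes a hardening material, e.g.\ $\sigma(v)=v+v^3$ or $\sigma(v)=\sinh v$. It is the classical condition under which bounded entropy solutions of the undamped problem were constructed in \cite{DiP}. No growth restriction is imposed. The third condition says that small waves are not overdamped, and it allows arbitrarily weak damping. We prove that \emph{every smooth solution exists globally in time}. Moreover, for $t>0$ all its derivatives are controlled by the $L^\infty$ and $L^2$ norms of the strain and of a modified velocity at $t=0$, see Theorem \ref{Th.main}.

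The starting point is an idea of Savostianov and Zelik \cite{SZ}, who treated the semilinear quintic wave equation with the same damping. Let $\Lambda:=(-\Dx^2)^{1/2}$. They observed that $\Lambda$, written as an integral of differences, pairs with any monotone nonlinearity with a good sign. Hence $\Lambda y$ can be used as a multiplier along with $\Dt y$, and this gives a hidden Lyapunov functional. We take the combination
\[
w:=\Dt y+\tfrac\gamma2\Lambda y
\]
as a new unknown; variables of this form also appear in \cite{SZ}. With this particular coefficient, the strain $v=\Dx y$ and $w$ satisfy
\begin{equation}\label{0.sys}
\Dt v+\tfrac\gamma2\Lambda v=\Dx w,\qquad \Dt w+\tfrac\gamma2\Lambda w=\Dx\big(\sigma(v)-\tfrac{\gamma^2}4v\big).
\end{equation}
Both components now carry the same diffusion, and the first order part is still hyperbolic by \eqref{0.ass}. The functional of \cite{SZ} scales like the energy, so it is not sufficient here. However, the formula behind it can be applied to \eqref{0.sys} \emph{pointwise}, to any convex function of $(v,w)$. This gives two convex Riemann invariants which are subsolutions, and hence a bound for $(v,w)$ in $L^\infty$.

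This bound is only critical, and the invariants obey only one-sided maximum principles. The next step is to show that one side is enough: near any point, the solution is close in the mean to a constant at some scale which is bounded from below. From that scale on, comparison with the linearized system gives H\"older continuity, which is subcritical.

Several other ingredients are adapted from the literature. The pointwise convexity inequality for $\Lambda$ is due to C\'ordoba and C\'ordoba \cite{CoCo}. Convex invariant regions go back to \cite{CCS}, and for relative entropy we refer to \cite{Daf}. A local analogue of the passage to \eqref{0.sys} is the reduction of viscosity and capillarity to an artificial viscosity, see \cite{Sl2}. The barrier driven by an ODE in Lemma \ref{Lem.har} is a variant of Silvestre's growth lemma \cite{Sil}. Applying a weak Harnack inequality to convex functions of a vector solution is an idea of Caffarelli \cite{Caf}, and the excess decay scheme is classical for elliptic systems \cite{Gia}.

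The plan of the paper is as follows.

Section \ref{s1} fixes the notation and derives system \eqref{0.sys}. The maximum principle and the local form of the hidden Lyapunov functional are obtained in Section \ref{s2}.

The central result, a scale invariant H\"older estimate, is proved in Section \ref{s3}. Global regularity, smoothing and decay are deduced from it in Section \ref{s4}.

Section \ref{s5} deals with discontinuous data, Dirichlet boundary conditions and convex stress laws, and lists the cases which remain open.

\section{Preliminaries}\label{s1}

In this section we state the problem precisely and collect the formulas for $\Lambda$ which are needed later. Let $\Omega=\R$ or $\Omega=\T:=\R/2\pi\mathbb Z$. Functions on $\T$ are regarded as periodic functions on $\R$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set $|f|_{1/2}:=\|\Lambda^{1/2}f\|_2$ and $H^\infty:=\bigcap_kH^k(\Omega)$. The Hilbert transform $\Hi$ has the symbol $-i\operatorname{sgn}\xi$ and is zero on constants, so that
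\[
\Hi\Dx=\Lambda,\qquad \Lambda\Hi=-\Dx.
\]
In terms of $v=\Dx y$ and $u=\Dt y$, equation \eqref{0.eq} with $\theta=\frac12$ reads
\begin{equation}\label{1.main}
\Dt v=\Dx u,\qquad \Dt u+\gamma\Lambda u=\Dx\sigma(v),\qquad (v,u)\big|_{t=0}=(v_0,u_0).
\end{equation}
Conditions \eqref{0.ass} are assumed throughout, except in Corollary \ref{Cor.gas}. We fix a constant state $\bar U\in\R^2$. It is the state at infinity if $\Omega=\R$, and the (conserved) mean value of $(v,u)$ if $\Omega=\T$.

A \emph{smooth solution} on $[0,T)$ is a solution with $(v,u)-\bar U\in C^\infty([0,T),H^\infty)$. We use the standard local theory \cite{Kato,Maj}: \emph{for $(v_0,u_0)\in\bar U+H^\infty$ there is a unique maximal smooth solution on some interval $[0,T_*)$, and if $T_*<\infty$, then the $H^2$-norm of $(v,u)-\bar U$ is unbounded as $t\to T_*$.} The usual proof for symmetric hyperbolic systems applies, because the symmetrizer is $\operatorname{diag}(\sigma'(v),1)$ and the damping contributes the term $\gamma|\Dx^ku|_{1/2}^2\ge0$ to the energy estimate of order $k$.

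Let us set
\[
\beta:=\tfrac\gamma2,\quad \tilde\sigma(v):=\sigma(v)-\beta^2v,\quad a(v):=\tilde\sigma'(v),\quad c(v):=\sqrt{a(v)},\quad c_0:=c(0).
\]
By \eqref{0.ass}, $c$ is nonincreasing for $v\le0$ and nondecreasing for $v\ge0$, and $c\ge c_0>0$.

\begin{lemma}\label{Lem.change}
Let $(v,u)$ be a smooth solution of \eqref{1.main} and let $w:=u+\beta\Hi v$. Then $U:=(v,w)$ solves
\begin{equation}\label{1.sys}
\Dt v+\beta\Lambda v=\Dx w,\qquad \Dt w+\beta\Lambda w=\Dx\tilde\sigma(v).
\end{equation}
\end{lemma}
\begin{proof}
The first equation follows from $\Dx w=\Dx u+\beta\Lambda v$. Since $\Dt\Hi v=\Lambda u$, we also have
\[
\Dt w=\Dx\sigma(v)-\beta\Lambda u=\Dx\sigma(v)-\beta\Lambda w+\beta^2\Lambda\Hi v=\Dx\tilde\sigma(v)-\beta\Lambda w.\qedhere
\]
\end{proof}

For functions which are bounded together with two derivatives, periodic or not,
\begin{equation}\label{1.diff}
\Lambda f(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(x)-f(x')}{(x-x')^2}\,dx'.
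\end{equation}
Consequently, if $f$ is such a function with values in $\R^n$ and $\Phi$ is smooth with $\nabla^2\Phi\ge\lambda I$, then Taylor's formula gives
\begin{equation}\label{1.conv}
\nabla\Phi(f)\cdot\Lambda f\ge\Lambda\Phi(f)+\frac\lambda{2\pi}\G[f],\qquad
\G[f](x):=\int_\R\frac{|f(x)-f(x')|^2}{(x-x')^2}\,dx'.
\end{equation}
Equality holds for $\Phi(f)=\frac12|f|^2$ and $\lambda=1$. In particular, $\int_\Omega\G[f]\,dx=2\pi|f|_{1/2}^2$ for $f\in H^\infty$.

We localize by means of the Poisson kernel. Let
\[
\omega(x):=\frac1{1+x^2},\qquad P_r(x):=\frac1{\pi r}\,\omega\Big(\frac xr\Big),\qquad \av f_r:=\int_\R fP_r\,dx.
\]
Since $\Lambda\omega=(1-x^2)\omega^2$ and $(1+x^2)(1+x'^2)=(x-x')^2+(1+xx')^2$, we have
\begin{equation}\label{1.om}
|\omega'|\le\omega,\qquad|\Lambda\omega|\le\omega,\qquad\frac1{(x-x')^2}\ge\omega(x)\omega(x').
\end{equation}
We also note that $P_s\le\max\{r/s,s/r\}P_r$ for all $r,s>0$.

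\begin{Def}
An \emph{$M$-bounded solution} on $[t_1,t_2]$ is a solution $U\in C^\infty([t_1,t_2]\times\R)$ of \eqref{1.sys} such that all its derivatives are bounded and $|U|\le M$. We put $B:=\max_{|v|\le M}c(v)$.
\end{Def}

This class is invariant under the maps $U\to U(t_0+rt,x_0+rx)$. Unless stated otherwise, constants denoted by $C$ depend only on $M$, $\sigma$ and $\gamma$. They never depend on the derivatives of $U$.

\section{The maximum principle and the hidden Lyapunov functional}\label{s2}

We now apply \eqref{1.diff} to convex functions of the solution, beginning with the Riemann invariants. Let
\[
\Theta(v):=\int_0^vc(s)\,ds,\qquad\varphi(v):=|\Theta(v)|,\qquad R^\pm:=\varphi(v)\pm w.
\]
The function $\varphi(v)-c_0|v|$ is $C^1$ and convex, since its derivative $\operatorname{sgn}(v)(c(v)-c_0)$ is continuous and nondecreasing. Write $s_-:=\max\{-s,0\}$. For $e=\pm1$ we have $|v'|=ev'+2(ev')_-$. Therefore
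\begin{equation}\label{2.kink}
\varphi(v')\ge\varphi(v)+e\,c(v)(v'-v)+2c_0(ev')_-\qquad\text{if }\ ev\ge0,\ \ v'\in\R.
\end{equation}
The following lemma says that $R^\pm$ are subsolutions of an equation with bounded drift. It also records a gain which comes from the corner of $\varphi$ at zero.

\begin{lemma}\label{Lem.touch}
Let $U$ be an $M$-bounded solution on $[t_1,t_*]$, $t_1<t_*$, and let $R$ be one of $R^\pm$. Let $\psi\in C^1$ be such that $\psi$, $\Dx\psi$ and $\Dx^2\psi$ are bounded and continuous. Assume that $R\le\psi$ on $[t_1,t_*]\times\R$, with equality at $(t_*,x_*)$. Then, for some $e\in\{1,-1\}$,
\begin{equation}\label{2.touch}
\big(\Dt\psi-B|\Dx\psi|+\beta\Lambda\psi\big)(t_*,x_*)\le-\frac\beta\pi\int_\R\frac{\big(\psi-R+2c_0(ev)_-\big)(t_*,x')}{(x'-x_*)^2}\,dx'.
\end{equation}
\end{lemma}
\begin{proof}
Let $R=R^\pm$, denote values at $(t_*,x_*)$ by a star, and choose $e$ such that $ev_*\ge0$. The smooth function $\tilde R:=e\Theta(v)\pm w$ satisfies $\tilde R\le R\le\psi$ and $\tilde R_*=\psi_*$. Hence $\Dx\tilde R=\Dx\psi$ and $\Dt\tilde R\ge\Dt\psi$ at $(t_*,x_*)$. By \eqref{1.sys},
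\[
\Dt\tilde R=\pm e\,c(v)\Dx\tilde R-\beta\big(e\,c(v)\Lambda v\pm\Lambda w\big).
\]
Using \eqref{1.diff}, we obtain at the point $(t_*,x_*)$
\[
\Dt\psi-B|\Dx\psi|\le\frac\beta\pi\,\mathrm{p.v.}\!\int_\R\frac{e\,c(v_*)(v(t_*,x')-v_*)\pm(w(t_*,x')-w_*)}{(x'-x_*)^2}\,dx'.
\]
By \eqref{2.kink}, the numerator does not exceed
\[
R-R_*-2c_0(ev)_-=(\psi-\psi_*)-\big(\psi-R+2c_0(ev)_-\big),
\]
evaluated at $(t_*,x')$. The first bracket contributes $-\beta\Lambda\psi$, and the second one is nonnegative. This proves \eqref{2.touch}.
\end{proof}

\begin{theorem}\label{Th.max}
Every smooth solution of \eqref{1.main} satisfies
\begin{equation}\label{2.max}
c_0|v(t,x)|+|w(t,x)|\le\sup_\Omega\big(\varphi(v_0)+|w_0|\big),\qquad w_0:=u_0+\beta\Hi v_0.
\end{equation}
\end{theorem}
\begin{proof}
Fix $T<T_*$ and $\eb>0$. Let $R$ be one of $R^\pm$ and let $\psi:=\sup R(0,\cdot)+\eb(1+t)$. Suppose that $R<\psi$ fails somewhere in $[0,T]\times\R$. Then there is a first point of contact, and it occurs at a positive time. Indeed, $R$ is either periodic, or tends as $|x|\to\infty$, uniformly on $[0,T]$, to a constant which is at most $\sup R(0,\cdot)$. At this point Lemma \ref{Lem.touch} gives $\eb\le0$, a contradiction. So $\sup R^\pm(t,\cdot)\le\sup R^\pm(0,\cdot)$. It remains to note that $\max\{R^+,R^-\}=\varphi(v)+|w|$ and $\varphi(v)\ge c_0|v|$.
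\end{proof}

Thus a smooth solution is $M$-bounded on every $[0,T]$ with $T<T_*$, where $M$ is controlled by $\|(v_0,w_0)\|_\infty$.

We turn to the analogue of the functional of \cite{SZ}. For a constant vector $k=(k',k'')$ with $|k|\le M$, let
\[
\eta:=\tfrac12(w-k'')^2+\int_{k'}^v\big(\tilde\sigma(s)-\tilde\sigma(k')\big)\,ds,\qquad q:=(w-k'')\big(\tilde\sigma(v)-\tilde\sigma(k')\big).
\]
For $|U|\le M$ we have $C^{-1}|U-k|^2\le\eta\le C|U-k|^2$ and $|q|\le C\eta$. Moreover, $\nabla^2\eta\ge\min\{1,c_0^2\}I$. Multiplying \eqref{1.sys} by $\nabla\eta(U)$ and using \eqref{1.conv}, we get
\begin{equation}\label{2.ent}
\Dt\eta-\Dx q+\beta\Lambda\eta+\frac\kappa{2\pi}\G[U]\le0,\qquad\kappa:=\beta\min\{1,c_0^2\}.
\end{equation}
For a smooth solution we take $k=\bar U$ and integrate over $\Omega$. This gives
\[
\frac d{dt}\int_\Omega\eta\,dx+\kappa|U|_{1/2}^2\le0.
\]
On $\T$ the mean value of $U$ is $\bar U$, so $\|U-\bar U\|_2\le|U|_{1/2}$. Hence
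\begin{equation}\label{2.L2}
\|U(t)-\bar U\|_2\le Ce^{-\delta t}\|U(0)-\bar U\|_2,
\end{equation}
where $\delta=0$ if $\Omega=\R$ and $\delta=\delta(M,\sigma,\gamma)>0$ if $\Omega=\T$.

To state the local version, we define the mean and the \emph{excess} at scale $r$ of an $M$-bounded solution on $[-r,0]$:
\[
k_r:=\av{U(-r)}_r,\qquad E(r):=\av{|U(-r)-k_r|^2}_r=\min_{k\in\R^2}\av{|U(-r)-k|^2}_r.
\]
Clearly, $|k_r|\le M$ and $E(r)\le M^2$.

\begin{prop}\label{Prop.loc}
Let $U$ be an $M$-bounded solution on $[-r,0]$. Then
\begin{equation}\label{2.loc}
\sup_{t\in[-r,0]}\av{|U(t)-k_r|^2}_r+\int_{-r}^0\av{\G[U(t)]}_r\,dt\le CE(r).
\end{equation}
In particular,
\begin{equation}\label{2.cmp}
E(s)\le C\frac rsE(r),\qquad0<s\le r.
\end{equation}
\end{prop}
\begin{proof}
By scaling we may take $r=1$. Multiply \eqref{2.ent} with $k=k_1$ by $P_1$, integrate over $\R$, and move $\Dx$ and $\Lambda$ onto $P_1$. By \eqref{1.om},
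\[
\frac d{dt}\av\eta_1+\frac\kappa{2\pi}\av{\G[U]}_1\le\av{|q|+\beta\eta}_1\le C\av\eta_1.
\]
Gronwall's inequality gives \eqref{2.loc}. Estimate \eqref{2.cmp} follows from \eqref{2.loc} at $t=-s$, since $P_s\le(r/s)P_r$.
\end{proof}

\section{H\"older continuity}\label{s3}

The goal of this section is the following estimate, in which no smallness is assumed.

\begin{theorem}\label{Th.hol}
There are $\alpha\in(0,1)$ and $C$, depending only on $M$, $\sigma$ and $\gamma$, such that every $M$-bounded solution on $[0,T]$ satisfies
\begin{equation}\label{3.hol}
|U(t,x)-U(t,x')|\le Ct^{-\alpha}|x-x'|^\alpha,\qquad t\in(0,T],\quad x,x'\in\R.
\end{equation}
\end{theorem}

The proof uses two lemmas. The first one shows that the excess is small whenever the maxima of $R^\pm$ over two cylinders of very different sizes almost coincide. Put
\[
m^\pm(r):=\max\{R^\pm(t,x):\ -r\le t\le0,\ |x|\le r\},
\]
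and fix $M_1=M_1(M,\sigma,\gamma)$ such that $|R^\pm|\le M_1$.

\begin{lemma}\label{Lem.har}
Let $\ell\ge2$ and let $U$ be an $M$-bounded solution on $[-\ell,0]$. Then
\begin{equation}\label{3.har}
E(1)\le Cd,\qquad d:=\frac1\ell+\sum_\pm\big(m^\pm(\ell)-m^\pm(1)\big),
\end{equation}
where $C$ is independent of $\ell$.
\end{lemma}
\begin{proof}
We write $\av\cdot:=\av\cdot_1$. In the first two steps the sign $\pm$ is fixed and omitted.

\emph{Step 1: a lower barrier.} On $[-2,0]\times\R$, let
\[
\psi_0(t,x):=m(\ell)+4M_1\Big(1-\omega\Big(\frac x\ell\Big)\Big)+4M_1(B+\beta)\frac{t+2}\ell,\qquad G:=\psi_0-R.
\]
Then $G\ge0$. For $|x|\le\ell$ this follows from the definition of $m(\ell)$, and for $|x|\ge\ell$ from $1-\omega(x/\ell)\ge\frac12$. By \eqref{1.om},
\begin{equation}\label{3.super}
\Dt\psi_0-B|\Dx\psi_0|+\beta\Lambda\psi_0\ge0.
\end{equation}
Define the continuous nonnegative function
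\[
J(t):=\av{G(t)}+2c_0\min_{e=\pm1}\av{(ev(t))_-},
\]
and let $\mu\ge0$ be the solution of
\[
\mu'+(B+2\beta)\mu=\beta J,\qquad\mu(-2)=0.
\]
We claim that
\begin{equation}\label{3.bar}
G(t,x)\ge\mu(t)\omega(x)\qquad\text{on }[-2,0]\times\R.
\end{equation}
To see this, take $\eb>0$ and $\psi:=\psi_0-\mu\omega+\eb(t+3)$. We have $\psi>R$ for $t=-2$, and also for all large $|x|$, uniformly in $t$. So if $\psi>R$ fails somewhere, there is a first point of contact $(t_*,x_*)$, where Lemma \ref{Lem.touch} applies. By \eqref{3.super} and \eqref{1.om}, the left-hand side of \eqref{2.touch} is at least
\[
\eb-\big(\mu'+(B+\beta)\mu\big)\omega(x_*).
\]
On the right-hand side the numerator is nonnegative, so the last inequality in \eqref{1.om} can be used. Since $\psi-R\ge G-\mu\omega$ and $\av\omega\le1$, that side is at most
\[
-\beta\omega(x_*)\av{\psi-R+2c_0(ev)_-}\le-\beta\omega(x_*)(J-\mu).
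\]
Hence $\eb\le\omega(x_*)\big(\mu'+(B+2\beta)\mu-\beta J\big)=0$, which is impossible. Letting $\eb\to0$, we obtain \eqref{3.bar}.

\emph{Step 2: an integral bound.} Let $(t_1,x_1)\in[-1,0]\times[-1,1]$ be a point where $R=m(1)$. At this point
\[
G\le m(\ell)-m(1)+\frac C\ell,\qquad\omega\ge\frac12,\qquad\mu\ge C^{-1}\int_{-2}^{-1}J(t)\,dt.
\]
Thus \eqref{3.bar} gives $\int_{-2}^{-1}J\,dt\le Cd$. Furthermore, $|R-m(\ell)|\le G+(\psi_0-m(\ell))$ and $\av{1-\omega(\cdot/\ell)}=(\ell+1)^{-1}$. Therefore
\begin{equation}\label{3.int}
\int_{-2}^{-1}\Big(\av{|R(t)-m(\ell)|}+\min_{e=\pm1}\av{(ev(t))_-}\Big)dt\le Cd.
\end{equation}

\emph{Step 3: from the invariants to $U$.} Add the estimates \eqref{3.int} for $R^+$ and $R^-$. We find $s\in[1,2]$ and $e\in\{1,-1\}$ such that, at time $t=-s$,
\[
\av{|R^+-m^+(\ell)|}+\av{|R^--m^-(\ell)|}+\av{(ev)_-}\le Cd.
\]
Let $\hat w:=\frac12(m^+(\ell)-m^-(\ell))$ and $\hat\varphi:=\frac12(m^+(\ell)+m^-(\ell))$. Since $w=\frac12(R^+-R^-)$ and $\varphi(v)=\frac12(R^++R^-)$, we get $\av{|w-\hat w|+|\varphi(v)-\hat\varphi|}\le Cd$.

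The map $\Theta$ is a bijection of $\R$ with $\Theta'\ge c_0$, and $|\Theta(v)-e\varphi(v)|\le2B(ev)_-$. So the number $\hat v:=\Theta^{-1}(e\hat\varphi)$ satisfies
\[
c_0|v-\hat v|\le|\varphi(v)-\hat\varphi|+2B(ev)_-.
\]
Thus $\av{|U(-s)-k|}\le Cd$ for $k:=(\hat v,\hat w)$. Using $P_s\le2P_1$, we conclude that
\[
E(s)\le2M\av{|U(-s)-k_s|}_s\le4M\av{|U(-s)-k|}_s\le Cd.
\]
Finally, $E(1)\le CE(s)$ by \eqref{2.cmp}.
\end{proof}

The second lemma shows that a small excess improves at a smaller scale.

\begin{lemma}\label{Lem.dec}
There are $\vartheta\in(0,\frac14]$ and $\eb_0>0$, depending only on $M$, $\sigma$ and $\gamma$, such that every $M$-bounded solution on $[-1,0]$ with $E(1)\le\eb_0$ satisfies $E(\vartheta)\le\frac12E(1)$.
\end{lemma}
\begin{proof}
Let $E:=E(1)$, $k_1=(k',k'')$ and $V:=U-k_1$. Then
\[
\Dt V+\beta\Lambda V-A\Dx V=\Dx N,\qquad A:=\begin{pmatrix}0&1\\a(k')&0\end{pmatrix},
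\]
where $N:=\big(0,\tilde\sigma(v)-\tilde\sigma(k')-a(k')(v-k')\big)$ satisfies $|N|\le C|V|^2$. The eigenvalues of $A$ are $\pm\lambda$ with $\lambda=c(k')\in[c_0,B]$, and its spectral projectors $\Pi_\pm$ are bounded by $C$. The fundamental solution of the left-hand side is
\[
K(t,x)=\sum_\pm P_{\beta t}(x\pm\lambda t)\Pi_\pm.
\]
Let $L:=2B+2$. Take a smooth cut-off $0\le\chi\le1$ which equals one on $[-L,L]$ and vanishes outside $I:=(-L-1,L+1)$. Put $N_1:=\chi N$ and $N_2:=(1-\chi)N$. By Duhamel's formula, $V=V_0+V_1+V_2$, where
\[
V_0(t):=K(t+1)*V(-1),\qquad V_j(t):=\int_{-1}^tK(t-t')*\Dx N_j(t')\,dt',\quad j=1,2.
\]
We estimate these three terms separately. Let $Q:=[-\frac12,0]\times[-1,1]$.

For $(t,x)\in Q$, the kernel $K(t+1,x-x')$ and its first derivatives in $t$ and $x$ are bounded by $CP_1(x')$. Since $\av{|V(-1)|}_1\le E^{1/2}$, the vector $b:=V_0(0,0)$ satisfies
\begin{equation}\label{3.v0}
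|b|\le CE^{1/2},\qquad|V_0(t,x)-b|\le C(|t|+|x|)E^{1/2}\quad\text{on }Q.
\end{equation}

If $|x|\le1$, $|x'|\ge L$ and $0<\tau\le1$, then $|x-x'\pm\lambda\tau|\ge|x'|/2$. Hence $|\Dx K(\tau,x-x')|\le CP_1(x')$. Moving the derivative onto the kernel and using \eqref{2.loc}, we get
\begin{equation}\label{3.v2}
|V_2|\le C\sup_{t\in[-1,0]}\av{|V(t)|^2}_1\le CE\quad\text{on }Q.
\end{equation}

The Fourier transform of $V_1$ in $x$ satisfies
\[
|\widehat V_1(t,\xi)|\le C\int_{-1}^t|\xi|e^{-\beta|\xi|(t-t')}|\widehat N_1(t',\xi)|\,dt'.
\]
By Young's inequality in $t$ and Plancherel's theorem, the norm of $V_1$ in $L^2((-1,0)\times\R)$ is at most $C$ times the norm of $N_1$ in the same space. The embedding $H^{1/4}(I)\subset L^4(I)$ and interpolation give
\[
\|V\|_{L^4(I)}^4\le C\|V\|_{L^2(I)}^2\|V\|_{H^{1/2}(I)}^2\le C\av{|V|^2}_1\av{|V|^2+\G[U]}_1.
\]
Thus \eqref{2.loc} implies
\begin{equation}\label{3.v1}
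\int_{-1}^0\|V_1(t)\|_{L^2(\R)}^2\,dt\le C\int_{-1}^0\|V(t)\|_{L^4(I)}^4\,dt\le CE^2.
\end{equation}

Now let $\vartheta\le\frac14$. By \eqref{3.v1}, there is $s\in[\vartheta,2\vartheta]$ with $\|V_1(-s)\|_{L^2(\R)}^2\le CE^2/\vartheta$. We bound $E(s)$ by $\av{|V(-s)-b|^2}_s$ and split the integral at $|x|=1$.

For $|x|\ge1$ we have $P_s\le2sP_1$. By \eqref{2.loc} and \eqref{3.v0}, this region contributes at most $C\vartheta E$. For $|x|\le1$ we use $(s^2+x^2)P_s=s/\pi$ and $P_s\le1/s$. By \eqref{3.v0}, \eqref{3.v2} and the choice of $s$, this region contributes at most $C(\vartheta E+E^2+\vartheta^{-2}E^2)$. Together with \eqref{2.cmp}, this yields
\[
E(\vartheta)\le C_1\big(\vartheta+\vartheta^{-2}E\big)E,
\]
where $C_1\ge1$ is independent of $\vartheta$. It remains to take $\vartheta:=1/(4C_1)$ and $\eb_0:=\vartheta^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.hol}]
Let first $U$ be an $M$-bounded solution on $[-1,0]$. Take an integer $n\ge2$ and put $r_j:=n^{-j}$. The numbers $m^+(r_j)+m^-(r_j)$ are nonincreasing in $j$ and lie in $[-2M_1,2M_1]$. Hence, for some $j\in\{1,\dots,n\}$,
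\[
\sum_\pm\big(m^\pm(r_{j-1})-m^\pm(r_j)\big)\le\frac{4M_1}n.
\]
Lemma \ref{Lem.har}, applied to $U(r_jt,r_jx)$ with $\ell=n$, gives $E(r_j)\le C/n$. We fix $n=n(M,\sigma,\gamma)$ such that $C/n\le\eb_0$.

Iterating Lemma \ref{Lem.dec}, we obtain $E(\vartheta^ir_j)\le2^{-i}\eb_0$ for all $i\ge0$. Define $\alpha\in(0,\frac14]$ by $\vartheta^{2\alpha}=\frac12$. Using \eqref{2.cmp} for intermediate radii, the bound $E\le M^2$ for $r\ge r_j$, and the inequality $r_j\ge n^{-n}$, we conclude that $E(r)\le Cr^{2\alpha}$ for all $r\in(0,1]$. Then \eqref{2.loc} at $t=0$ gives
\[
\frac1r\int_{-r}^r|U(0,x)-k_r|^2\,dx\le Cr^{2\alpha},\qquad0<r\le1.
\]
By translation invariance, the same estimate holds on intervals centered at any point. Campanato's characterization of H\"older spaces (see \cite{Gia}) and the bound $|U|\le M$ now give $|U(0,x)-U(0,x')|\le C|x-x'|^\alpha$ for all $x,x'\in\R$.

For a solution on $[0,T]$ and $t_0\in(0,T]$, we apply this to $U(t_0+t_0t,t_0x)$ and obtain \eqref{3.hol} at $t=t_0$.
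\end{proof}

\section{Global well-posedness and smoothing}\label{s4}

Once H\"older continuity is known, energy estimates give all higher norms. The following theorem is the main result of the paper.

\begin{theorem}\label{Th.main}
Let \eqref{0.ass} hold, let $\Omega=\R$ or $\Omega=\T$, and let $(v_0,u_0)\in\bar U+H^\infty$. Then problem \eqref{1.main} has a unique smooth solution on $[0,\infty)$.

Moreover, let $U:=(v,u+\frac\gamma2\Hi v)$ and $\|U(0)\|_\infty+\|U(0)-\bar U\|_2\le M_0$. Then \eqref{2.max} and \eqref{3.hol} hold and, for every integer $k\ge0$ and every $\tau>0$,
\begin{equation}\label{4.main}
\|U(t)-\bar U\|_{H^k(\Omega)}\le Ce^{-\delta t},\qquad t\ge\tau.
\end{equation}
Here $C$ depends only on $k$, $\tau$, $M_0$, $\sigma$ and $\gamma$. The rate is $\delta=0$ if $\Omega=\R$, and $\delta=\delta(M_0,\sigma,\gamma)>0$ if $\Omega=\T$.
\end{theorem}
\begin{proof}
We prove \eqref{4.main} for $\tau\le t<T_*$, with a constant independent of $T_*$. Since $\Hi$ is bounded in $H^2$, the local theory then gives $T_*=\infty$. By Theorem \ref{Th.max}, the solution is $M$-bounded with $M=M(M_0,\sigma,\gamma)$, so \eqref{2.L2} and \eqref{3.hol} are available. The case $k=0$ is \eqref{2.L2}.

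\emph{Step 1: the energy inequality of order $k\ge1$.} Let $a:=a(v(t,x))$, $v_k:=\Dx^kv$, $w_k:=\Dx^kw$ and
\[
\mathcal E_k:=\frac12\int_\Omega\big(av_k^2+w_k^2\big)\,dx.
\]
This quantity is equivalent to $\|\Dx^kU\|_2^2$. Differentiating \eqref{1.sys}, we get
\[
\Dt v_k+\beta\Lambda v_k=\Dx w_k,\qquad\Dt w_k+\beta\Lambda w_k=a\Dx v_k+F_k,
\]
where $F_k:=\Dx^k(a\Dx v)-a\Dx^{k+1}v$. We multiply these equations by $av_k$ and $w_k$ respectively, add, and integrate. By \eqref{1.conv},
\[
\int_\Omega av_k\Lambda v_k\,dx=\frac12\int_\Omega v_k^2\Lambda a\,dx+\frac1{2\pi}\int_\Omega a\,\G[v_k]\,dx\ge\frac12\int_\Omega v_k^2\Lambda a\,dx+c_0^2|v_k|_{1/2}^2.
\]
Also, $\int_\Omega a\Dx(v_kw_k)\,dx=-\int_\Omega v_kw_k\Dx a\,dx$. Therefore
\begin{equation}\label{4.en}
\frac d{dt}\mathcal E_k+\kappa|\Dx^kU|_{1/2}^2\le C\int_\Omega\big(g|\Dx^kU|^2+|w_k||F_k|\big)\,dx,
\end{equation}
where $g:=|\Dt a|+|\Dx a|+|\Lambda a|$. Since $\Dt v=\Dx w-\beta\Hi\Dx v$ and $\Lambda a=\Hi\Dx a$, the boundedness of $\Hi$ in $L^p$ gives $\|g\|_p\le C\|\Dx U\|_p$ for $p=2,3$.

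We will deduce from \eqref{4.en} that
\begin{equation}\label{4.diff}
\frac d{dt}\mathcal E_k+\frac\kappa2|\Dx^kU|_{1/2}^2\le C\|U-\bar U\|_2^2,\qquad t\ge\tau/2.
\end{equation}
Here and in the rest of the proof, $C$ may also depend on $k$, $\tau$ and $M_0$.

\emph{Step 2: \eqref{4.diff} implies $\|\Dx^kU(t)\|_2\le Ce^{-\delta t}$ for $t\ge\tau$.} We use the interpolation inequality
\begin{equation}\label{4.int}
\|\Dx^kU\|_2\le\|U-\bar U\|_2^{\frac1{2k+1}}\,|\Dx^kU|_{1/2}^{\frac{2k}{2k+1}}.
\end{equation}
Fix $t\ge\tau$ and let $D$ be the maximum of $\|U-\bar U\|_2$ on $[t-\tau/2,t]$. We may assume that $D>0$. By \eqref{4.diff} and \eqref{4.int}, on this interval $Y:=\mathcal E_k/D^2$ satisfies
\[
Y'+C^{-1}Y^{1+\frac1{2k}}\le C.
\]
The exponent is greater than one, so $Y(t)\le C$ whatever the value of $Y(t-\tau/2)$ is. It remains to bound $D$ by \eqref{2.L2}.

\emph{Step 3: proof of \eqref{4.diff} for $k=1$.} Here $F_1=\Dx a\,\Dx v$, so the right-hand side of \eqref{4.en} is at most $C\|\Dx U\|_3^3$. Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley projectors, see \cite{BCD}. By the Bernstein and H\"older inequalities,
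\[
\|\Dx U\|_3\le C\sum_j2^j\|\Delta_jU\|_\infty^{1/3}\|\Delta_jU\|_2^{2/3}.
\]
For $j\le j_0$ we use $\|\Delta_jU\|_\infty\le CM$ and $\|\Delta_jU\|_2\le C\|U-\bar U\|_2$. For $j>j_0$ we use $\|\Delta_jU\|_2\le C2^{-3j/2}|\Dx U|_{1/2}$ and the bound $\|\Delta_jU\|_\infty\le C2^{-j\alpha}$, which follows from \eqref{3.hol} for $t\ge\tau/2$. Summing in $j$, we get
\[
\|\Dx U\|_3^3\le C2^{3j_0}\|U-\bar U\|_2^2+C2^{-\alpha j_0}|\Dx U|_{1/2}^2.
\]
A sufficiently large $j_0$ gives \eqref{4.diff} for $k=1$. By Step 2 with $\tau/2$ in place of $\tau$, we now know that $\|\Dx U(t)\|_2\le C$ for $t\ge\tau/2$.

\emph{Step 4: proof of \eqref{4.diff} for $k\ge2$.} The function $F_k$ is a linear combination of the products $\Dx^i(\Dx a)\,\Dx^{k-1-i}(\Dx v)$ with $0\le i\le k-1$. We apply to both factors the Gagliardo--Nirenberg inequality
\[
\|\Dx^if\|_{p_i}\le C\|f\|_2^{1-\frac i{k-1}}\|\Dx^{k-1}f\|_4^{\frac i{k-1}},\qquad\frac1{p_i}=\frac12-\frac i{4(k-1)}.
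\]
We also use Moser's estimate $\|\Dx^ka\|_4\le C\|\Dx^kv\|_4$, which holds because $|v|\le M$. Since $1/p_i+1/p_{k-1-i}=3/4$, we obtain $\|F_k\|_{4/3}\le C\|\Dx v\|_2\|\Dx^kv\|_4$. Hence, for $t\ge\tau/2$, the right-hand side of \eqref{4.en} is at most
\[
C\|\Dx U\|_2\|\Dx^kU\|_4^2\le C\|\Dx^kU\|_2\,|\Dx^kU|_{1/2}.
\]
By \eqref{4.int} and Young's inequality, this does not exceed $\frac\kappa2|\Dx^kU|_{1/2}^2+C\|U-\bar U\|_2^2$. Thus \eqref{4.diff} holds for all $k\ge1$, and Step 2 completes the proof.
\end{proof}

\section{Other data, boundary conditions and stress laws}\label{s5}

We conclude with three consequences of Theorem \ref{Th.main}. The first one uses the fact that the constant in \eqref{4.main} involves no derivatives of the data.

\begin{cor}
Let \eqref{0.ass} hold. Assume that $U_0:=(v_0,u_0+\frac\gamma2\Hi v_0)$ belongs to $L^\infty(\Omega)$ and that $U_0-\bar U\in L^2(\Omega)$. Then \eqref{1.main} has a global solution which is smooth for $t>0$, satisfies \eqref{4.main}, and attains the initial data weakly in $L^2$.
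\end{cor}
\begin{proof}
Let $U^n$ be the global smooth solutions of \eqref{1.sys} whose initial data are mollifications of $U_0$. They admit a common constant $M_0$, so they are uniformly bounded. By \eqref{4.main} and \eqref{1.sys}, all their derivatives are uniformly bounded for $t\ge\tau>0$. Hence a subsequence converges, locally uniformly in $\{t>0\}$ together with all derivatives, to a solution $U$ of \eqref{1.sys} which satisfies \eqref{4.main}.

By \eqref{2.L2} and \eqref{1.sys}, the functions $U^n-\bar U$ are bounded in $L^\infty(\R_+,L^2)$ and $\Dt U^n$ are bounded in $L^\infty(\R_+,H^{-1})$. Thus $U(t)-U_0\to0$ weakly in $L^2$ as $t\to0$. Finally, we set $u:=w-\beta\Hi v$ and reverse the computation in Lemma \ref{Lem.change}.
\end{proof}

For example, the initial strain may be smooth and the initial velocity may have jumps of any size.

Dirichlet conditions are handled by odd reflection, as in \cite{SZ}. In our case $\sigma$ does not have to be odd.

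\begin{cor}
Let \eqref{0.ass} hold. Consider \eqref{0.eq} with $\theta=\frac12$ on $(0,\pi)$, with $y=0$ at the endpoints and with $(-\Dx^2)^{1/2}$ the square root of the Dirichlet Laplacian. Assume that the odd $2\pi$-periodic extensions of $y(0)$ and $\Dt y(0)$ are smooth. Then there is a global solution whose odd periodic extension is smooth. It is unique in this class and tends to zero exponentially in every space $H^k(0,\pi)$.
\end{cor}
\begin{proof}
On sine series, the Dirichlet and the periodic operators $(-\Dx^2)^{1/2}$ coincide. So the problem is equivalent to \eqref{1.main} on $\T$ with $v$ even, $u$ odd and $\bar U=0$. System \eqref{1.main} is invariant under the map $(v(x),u(x))\to(v(-x),-u(-x))$. By uniqueness, the solution given by Theorem \ref{Th.main} keeps these parities, and we set $y(t):=y(0)+\int_0^tu\,dt'$. Its decay follows from \eqref{4.main} and the Poincar\'e inequality.
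\end{proof}

For convex or concave stress laws, such as $\sigma(v)=-v^{-p}$ in Lagrangian gas dynamics, there is no bounded invariant region of the above type. Nevertheless, shocks cannot form while the strain stays in the underdamped range.

\begin{cor}\label{Cor.gas}
Let $\gamma>0$ and let $\sigma$ be smooth near a compact interval $I$ on which $\sigma'>\gamma^2/4$ and $\sigma''\ne0$. Let $(v,u)$ be a smooth solution of \eqref{1.main} on $[0,T)$, $T<\infty$, with $v(t,x)\in I$ for all $t$ and $x$. Then $(v,u)-\bar U$ is bounded in every $H^k$ on $[0,T)$, and the solution extends beyond $T$.
\end{cor}
\begin{proof}
Take a slightly larger compact interval $I'$ with the same two properties, and a smooth cut-off $0\le\chi\le1$ supported in $I'$ and equal to one near $I$. Define $\hat\sigma$ on $\R$ by $\hat\sigma''=\chi\sigma''$ and $\hat\sigma=\sigma$ near $I$. Then $\hat\sigma'$ is monotone and takes its values in $\sigma'(I')$.

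Choose $v^0$ to the left of $I'$ if $\sigma''>0$, and to the right of $I'$ if $\sigma''<0$. Then $\hat\sigma(v^0+\cdot)$ satisfies \eqref{0.ass}. By Theorem \ref{Th.main}, the problem with the stress law $\hat\sigma$ has a global smooth solution. By uniqueness, it coincides with $(v,u)$ on $[0,T)$. Its strain stays near $I$ for a short time after $T$, so it solves the original problem there.
\end{proof}

\begin{remark}
The following questions are not settled here. If $\gamma^2>4\sigma'(0)$, the first order part of \eqref{1.sys} is elliptic for small strains, and the invariants $R^\pm$ are no longer available. Hence the overdamped range is not covered, nor is the borderline value $\gamma^2=4\sigma'(0)$. We do not treat stress laws with arbitrary inflection points, or uniqueness for data which are merely bounded. Finally, the Burgers equation suggests that \eqref{0.eq} forms shocks for every $\theta<\frac12$, but we do not prove this.
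\end{remark}

\end{document}
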